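\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\UG}{\mathsf{U}(1)}
\newcommand{\Chu}{\mathbf{Chu}}
\newcommand{\mChu}{\mathbf{mChu}}
\newcommand{\sChu}{\mathbf{sChu}}
\newcommand{\Symm}{\mathbf{SymmH}}
\newcommand{\PSymm}{\PP\mathbf{SymmH}}
\newcommand{\IndF}{\mathsf{F}}
\newcommand{\sind}{\mathsf{sF}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\ip}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\rarr}{\rightarrow}
\newcommand{\IFF}{\;\Longleftrightarrow\;}
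\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Representing Quantum Symmetries:\\ One Bit for Chu Spaces, None for Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abramsky gave full and faithful representations of the projective groupoid of symmetries of Hilbert spaces of dimension at least three, first in Chu spaces and then in indexed coalgebras. We determine how much of the Born rule these representations need. For Chu spaces, it is enough to record whether each probability reaches a fixed threshold strictly between $0$ and $1$. This answers Abramsky's question whether two values can suffice. More generally, we classify the partitions of the unit interval into intervals which preserve fullness, both with and without qubits. For coalgebras, the probabilities can be erased altogether. In dimension at least three, every morphism of the resulting automata is a physical symmetry, with no surjectivity hypothesis. If unit vectors are taken as states, global phases are recovered too, and under the original surjectivity hypothesis qubits can be included.
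\end{abstract}

\section{Introduction}

A quantum system can be described by its pure states, its yes/no questions, and the probability of a `yes' for each pair. These data form a Chu space. Adding the state which results from a `yes' gives a coalgebra. Abramsky proved that the morphisms of either structure recover the unitaries and antiunitaries, up to phase \cite{btm,coalg}. His coalgebraic representation theorem uses exact probabilities, requires dimension at least three, and restricts to morphisms which are surjective on questions.

For Chu spaces, he showed that the three values `impossible', `certain' and `neither' are enough, and that the two possibilistic reductions to two values are not. He asked whether \emph{any} two-valued reduction gives a full and faithful functor \cite[Question~4.2]{btm}. We know of no earlier answer.

Our aim is to settle this question, and to find out which hypotheses of the coalgebraic theorem are needed. The main results are these.
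\begin{itemize}
\item \emph{Two values suffice.} Fix $0<a<1$, and record only whether a probability is at least $a$. In dimension at least three, every Chu morphism which is not constant on states comes from a unitary or antiunitary. This extends to dimension two exactly when $a\neq 1/2$.

\item We classify all the reductions which report an \emph{interval} containing the probability. In dimension at least three, the two possibilistic reductions are the only non-constant ones which fail. We also show that some regularity assumption on the reduction is necessary.

\item \emph{Coalgebras need no probabilities.} In dimension at least three, the coalgebraic representation is full for every reduction, including the constant one, and it is full in the \emph{whole} Grothendieck category.

\item With unit vectors as states, coalgebras without probabilities represent the symmetry groupoid itself, \emph{with no quotient by phases}. If morphisms are surjective on questions, as in \cite{coalg}, this holds in all dimensions from two upwards.
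\end{itemize}

Section~2 fixes the setting, and Section~3 collects some elementary properties of thresholds. Section~4 proves the threshold theorem in dimension at least three, and Section~5 treats the qubit. The classification for Chu spaces is in Section~6, and the coalgebraic theorems are in Section~7. Section~8 discusses related work.

\section{Background}

\subsection{Chu Spaces}

A Chu space over a set $V$ is a triple $(X,Q,e)$ with $e:X\times Q\rarr V$. A morphism to $(X',Q',e')$ is a pair of functions $f:X\rarr X'$ and $g:Q'\rarr Q$ satisfying $e(x,gq')=e'(fx,q')$. These form a category $\Chu_V$. We write $\mChu_V$ for the subcategory in which $f$ is injective, the restriction used in \cite{btm}, and $\sChu_V$ for the one in which $g$ is surjective, as in \cite{coalg}.

\subsection{Indexed Coalgebras}

Following \cite{coalg}, consider for each set $Q$ the functor
\[ F^Q_V : X\mapsto (\{*\}+V\times X)^Q . \]
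Its categories of coalgebras are indexed contravariantly by $Q$. The Grothendieck category $\int\IndF_V$ has objects $(X,Q,\alpha)$, with $\alpha:X\rarr F^Q_V X$. A morphism to $(X',Q',\alpha')$ is a pair $f:X\rarr X'$, $g:Q'\rarr Q$ such that
\begin{align*}
\alpha(x)(gq')=* \;&\Rightarrow\; \alpha'(fx)(q')=*,\\
\alpha(x)(gq')=(k,x_1) \;&\Rightarrow\; \alpha'(fx)(q')=(k,fx_1).
\end{align*}
Requiring $g$ to be surjective gives the subcategory $\int\sind_V$. When $V$ is a singleton, the objects are just partial deterministic automata.

\subsection{Quantum Systems and Readouts}

Throughout, $\HH$ and $\KK$ are complex Hilbert spaces of dimension at least two, not necessarily separable. Inner products are linear in the second argument. We write $\LL(\HH)$ for the closed subspaces and $\PP(\HH)$ for the rays, and use one letter for a ray and a unit vector in it when the choice does not matter. The Born rule is $e(x,S)=\norm{P_Sx}^2$, and $\PP(\HH)$ carries the metric $\sqrt{1-e(x,x')}$. A subspace is \emph{proper} if it is neither $0$ nor $\HH$. A \emph{line} is a set $\PP(S)$ with $\dim S=2$.

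A \emph{semiunitary} is a unitary or an antiunitary. Let $\Symm_n$ be the groupoid of Hilbert spaces of dimension at least $n$ and semiunitaries, and $\PSymm_n$ its quotient by phases.

A \emph{readout} is any function $v:[0,1]\rarr V$. It gives a Chu space
\[ R_v(\HH)=(\PP(\HH),\LL(\HH),v\circ e) \]
and a coalgebra $C_v(\HH)=(\PP(\HH),\LL(\HH),\alpha)$, where
\[ \alpha(x)(S)=\begin{cases} *, & x\perp S\\ (v(e(x,S)),P_Sx), & \text{otherwise.}\end{cases} \]
In both cases a morphism from $\HH$ to $\KK$ is a pair
\[ f:\PP(\HH)\rarr\PP(\KK),\qquad g:\LL(\KK)\rarr\LL(\HH). \]
Every morphism $C_v(\HH)\rarr C_v(\KK)$ is a morphism $R_v(\HH)\rarr R_v(\KK)$; this is the truncation of \cite{coalg}.

We call $(f,g)$ \emph{physical} if it equals $(\PP U,U^{-1})$ for a semiunitary $U:\HH\rarr\KK$. Physical pairs are morphisms of both kinds, and $\PP U$ determines $U$ up to phase. Thus $R_v$ and $C_v$ are faithful functors on $\PSymm_2$, and only fullness is at issue. The representation theorem of \cite{coalg} says that $C_{\mathrm{id}}:\PSymm_3\rarr\int\sind_{[0,1]}$ is full.

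\subsection{Standard Results}

We use invariance of domain, the Borsuk--Ulam theorem, and the fact that the Hopf map $\Sph^3\rarr\Sph^2$ is not null-homotopic \cite{Hat}. We also use the following.
\begin{itemize}
\item \emph{The fundamental theorem of projective geometry} \cite{Fau}. If $E$, $E'$ are complex vector spaces with $\dim E\geq 3$, a bijection $\PP(E)\rarr\PP(E')$ carrying lines onto lines is induced by a bijection $E\rarr E'$ which is semilinear for some field automorphism of $\Complex$.
\item \emph{Gleason's theorem} \cite{Gle}. A function $\mu:\LL(\Complex^3)\rarr[0,1]$ which is additive on orthogonal sums, with $\mu(\Complex^3)=1$, has the form $S\mapsto\mathrm{tr}(DP_S)$ for a density operator $D$.
\item \emph{Sierpi\'nski's theorem} \cite{Sie}. A compact interval has no countable partition into two or more non-empty closed sets.
\item \emph{Geh\'er's theorem} \cite[Theorem~2]{Geh}. A bijection of $\Sph^2$ which preserves one spherical distance in $(0,\pi)$ in both directions has the form $x\mapsto\varepsilon(x)Mx$, with $M\in\mathsf{O}(3)$ and $\varepsilon(x)=\pm1$. In particular, it is an isometry if it is continuous.
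\end{itemize}

\section{Thresholds: First Properties}

A pair $(f,g)$ \emph{respects} a set $A\subseteq[0,1]$ if, for all $x$ and $S$,
\[ e(x,gS)\in A \IFF e(fx,S)\in A . \]
A \emph{cut at $a$} is a set $[a,1]$ with $0<a\leq1$, or $(a,1]$ with $0\leq a<1$. The cuts at $0$ and $1$ give the two possibilistic reductions.

There is a useful duality. Put $g^\perp(S)=g(S^\perp)^\perp$. Then $(f,g)$ respects $(a,1]$ if and only if $(f,g^\perp)$ respects $[1-a,1]$, and one pair is physical if and only if the other is. So it is enough to study closed cuts.

For the rest of this section and the next, fix $0<a<1$, and suppose that $(f,g)$ respects $[a,1]$. In either Hilbert space, define
\[ N(S)=\{x\mid e(x,S)\geq a\},\qquad B(S)=\{x\mid e(x,S)=a\}. \]
Our hypothesis reads
\begin{equation}\label{pull}
f^{-1}(N(S))=N(gS)\qquad\text{for all } S\in\LL(\KK).
\end{equation}

\begin{lemma}\label{sep}
Let $0<b<1$, $\norm{y}=1$ and $\norm{w}\leq1$. Unless $w$ is a phase multiple of $y$, there is a unit vector $z$ with $|\ip{w}{z}|^2<b<|\ip{y}{z}|^2$.
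\end{lemma}
\begin{proof}
If $w=\lambda y$ with $|\lambda|<1$, take $|\ip{y}{z}|^2$ slightly larger than $b$. Otherwise we may normalize $w$ and adjust its phase, so that $w=\cos\theta\,y+\sin\theta\,m$ with $m\perp y$ a unit vector and $0<\theta\leq\pi/2$. Let $r=\arccos\sqrt b$. Choose $t$ with $0\leq t<r<t+\theta\leq\pi/2$, and put $z=\cos t\,y-\sin t\,m$. The two inner products are $\cos(t+\theta)$ and $\cos t$.
\end{proof}

\begin{lemma}\label{mono}
$N(T)\subseteq N(T')$ if and only if $T\subseteq T'$. Hence $g$ is monotone, and is determined by $f$.
\end{lemma}
\begin{proof}
One direction is clear. For the other, let $u\in T\setminus T'$ be a unit vector. If $T'=0$, then $u\in N(T)\setminus N(T')$. Otherwise write $u=\cos\theta\,p+\sin\theta\,q$, with unit vectors $p\in T'$, $q\perp T'$ and $0<\theta\leq\pi/2$. Let $r=\arccos\sqrt a$ and $s=\min(\theta+r,\pi/2)$. Then $x=\cos s\,p+\sin s\,q$ satisfies
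\[ e(x,T)\geq\cos^2(s-\theta)\geq a>\cos^2s=e(x,T'). \]
The statements about $g$ follow from (\ref{pull}).
\end{proof}

\begin{proposition}\label{cont}
The map $f$ is continuous, and $f(B(gS))\subseteq B(S)$ for all $S$.
\end{proposition}
\begin{proof}
Let $x_k\rarr x$, and choose unit vectors $y_k\in fx_k$ and $y\in fx$. Suppose that $e(y,z)>1-a$ for a ray $z$. Then $y\notin N(z^\perp)$, so $x$ lies outside the closed set $N(g(z^\perp))$. So does $x_k$ for large $k$, whence $e(y_k,z)>1-a$. Thus any weak limit $w$ of a subsequence of $(y_k)$ has $|\ip{w}{z}|^2\geq1-a$ for all such $z$. By Lemma~\ref{sep}, $w$ is a phase multiple of $y$. Every subsequence has a weakly convergent subsequence, so $|\ip{y_k}{y}|\rarr1$. This proves continuity.

A point of $B(gS)$ belongs to $N(gS)$ and is a limit of points outside it. Its image therefore belongs to $N(S)$ and is a limit of points outside it, and so lies in $B(S)$.
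\end{proof}

The next lemma is how we shall obtain injectivity without assuming it.

\begin{lemma}\label{fib}
Let $E$ be a Hilbert space, and $h:\PP(E)\rarr\PP(\Complex^2)$ a continuous non-constant map. Suppose that each fibre of $h$ is the set of rays of a linear subspace. Then $\dim E=2$ and $h$ is a homeomorphism.
\end{lemma}
\begin{proof}
If $\dim E\geq3$, restrict to a projective plane on which $h$ is not constant. The non-empty fibres are then points or lines. At most one is a line, since two lines in a plane meet. So $h$ is injective on a non-empty open subset of a real $4$-manifold, contradicting invariance of domain. Hence $\dim E=2$ and $h$ is injective. A continuous injection $\Sph^2\rarr\Sph^2$ has open and closed image, so it is a homeomorphism.
\end{proof}

\section{One Bit Is Enough}

We now assume also that $\dim\KK\geq3$ and that $f$ is not constant. Let $Y$ be the image of $f$. We say that $S\in\LL(\KK)$ is \emph{crossed} if there are $y,w\in Y$ with
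\[ e(w,S)<a<e(y,S). \]
By Lemma~\ref{sep} with $b=1-a$, some hyperplane $n^\perp$ is crossed. At present $Y$ could be very small, and $g$ could send rays to subspaces of any dimension. We begin by excluding both possibilities.

\subsection{Recovering Lines}

\begin{proposition}\label{lines}
Let $S$ be crossed and two-dimensional, and put $T=gS$. Then $T$ is a proper two-dimensional subspace, and $g$ restricts to a homeomorphism $\PP(S)\rarr\PP(T)$. For any unit vector $u'\perp T$, the inverse is given on unit vectors $u\in T$ by
\[ h(u)=P_Sf(x_u),\qquad x_u=\sqrt a\,u+\sqrt{1-a}\,u'. \]
\end{proposition}
\begin{proof}
By (\ref{pull}), $N(T)$ is neither empty nor all of $\PP(\HH)$, so $T$ is proper. Since $x_u\in B(T)$, we have $f(x_u)\in B(S)$. Thus $h(u)$ is a ray of $S$, depending continuously on $u$. For $z\in\PP(S)$ we have $gz\subseteq T$, and so
\[ e(x_u,gz)=a\,e(u,gz),\qquad e(fx_u,z)=a\,e(h(u),z). \]
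One of these numbers reaches $a$ exactly when the other does. Hence
\[ u\in gz\IFF h(u)=z . \]
It follows that $h$ descends to a continuous map $\PP(T)\rarr\PP(S)$, with fibres $\PP(gz)$.

Take $y\in Y$ with $e(y,S)>a$. The rays $z\in\PP(S)$ with $e(y,z)>a$ form a non-empty open set. Each has $gz\neq0$ by (\ref{pull}), and so lies in the image of $h$. Thus $h$ is not constant, and Lemma~\ref{fib} applies.
\end{proof}

\subsection{The Hopf Map Forces Surjectivity}

\begin{proposition}\label{shell}
If the hyperplane $M=n^\perp$ is crossed, then $B(M)\subseteq Y$.
\end{proposition}
\begin{proof}
Take $y,w\in Y$ with $e(w,M)<a<e(y,M)$. Let $S\subseteq M$ be any two-dimensional subspace containing $P_My$. Then $e(y,S)=e(y,M)$ and $e(w,S)\leq e(w,M)$, so $S$ is crossed. Put $T=gS$. We have $T\subseteq gM$, and $gM\neq\HH$ because $w\notin N(M)$. So in Proposition~\ref{lines} we may choose $u'\perp gM$.

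With this choice $x_u\in B(T)\cap B(gM)$, and hence $f(x_u)\in B(S)\cap B(M)$. Fix a unit vector $n$. Then $f(x_u)$ is spanned by
\[ \sqrt a\,\varphi(u)+\sqrt{1-a}\,n \]
for a unique unit vector $\varphi(u)\in S$, which depends continuously on $u$. The unit spheres of $T$ and $S$ are $3$-spheres, and their Hopf maps $\pi_T$, $\pi_S$ to $\PP(T)$, $\PP(S)$ satisfy
\[ \pi_S\circ\varphi=h\circ\pi_T . \]
If $\varphi$ omitted a point, it would be null-homotopic. Since $h$ is a homeomorphism, $\pi_T$ would be null-homotopic too. So $\varphi$ is onto, and $Y$ contains $\sqrt a\,s+\sqrt{1-a}\,n$ for every unit vector $s\in S$. The subspaces $S$ under consideration cover $M$, which gives the result.
\end{proof}

\begin{proposition}\label{onto}
The map $f$ is surjective.
\end{proposition}
\begin{proof}
Let $r=\arccos\sqrt{1-a}$ and $\delta=\min(r,\pi/2-r)$. Suppose that $n^\perp$ is crossed, and let $n'=\cos\theta\,n+\sin\theta\,m$, with $m\perp n$ a unit vector and $0<\theta\leq\delta$. The rays $y_\pm=\cos r\,n\pm\sin r\,m$ lie in $B(n^\perp)\subseteq Y$. The values $e(y_\pm,n')=\cos^2(r\mp\theta)$ lie strictly on opposite sides of $1-a$. So $(n')^\perp$ is crossed.

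Any ray can be reached from $n$ in finitely many such steps. Hence every closed hyperplane $M$ is crossed, and $Y$ contains all the sets $B(M)$. These cover $\PP(\KK)$.
\end{proof}

\subsection{From Lines to Inner Products}

Since $f$ is onto and $\dim\KK\geq3$, every two-dimensional subspace of $\KK$ is crossed. By Proposition~\ref{lines}, $g$ sends rays to rays, and maps each line bijectively onto a line. So $g$ is injective on $\PP(\KK)$, and its image there is the set of rays of a linear subspace of $\HH$. The fundamental theorem gives an injective semilinear map $G:\KK\rarr\HH$ inducing $g$ on rays. Its field automorphism is continuous, since $g$ is continuous on lines. Thus $G$ is linear or antilinear.

\begin{proposition}\label{unit}
A positive multiple of $G$ is semiunitary, and its inverse induces $f$.
\end{proposition}
\begin{proof}
Replacing $\HH$ by its conjugate if necessary, assume that $G$ is linear. Fix unit vectors $x\in\HH$ and $y\in fx$, and consider the Hermitian forms on $\KK$
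\[ q(z)=|\ip{x}{Gz}|^2-a\norm{Gz}^2,\qquad p(z)=|\ip{y}{z}|^2-a\norm{z}^2 . \]
By (\ref{pull}), $q(z)\geq0$ if and only if $p(z)\geq0$. Let $s\perp y$ be a unit vector and $|\lambda|=1$. Along the arc $\cos t\,y+\lambda\sin t\,s$, $0\leq t\leq\pi/2$, the form $q$ passes from non-negative to negative values at $\cos^2t=a$, so it vanishes there. Writing $q(\cdot,\cdot)$ for its polarization,
\[ a\,q(y)+(1-a)\,q(s)+2\sqrt{a(1-a)}\;\mathrm{Re}(\lambda\,q(y,s))=0 . \]
As $\lambda$ is arbitrary, $q(y,s)=0$ and $a\,q(y)+(1-a)\,q(s)=0$. Hence $q=c_x\,p$, where $c_x=q(y)/(1-a)=-q(s)/a>0$. That is,
\begin{equation}\label{forms}
a\,(\norm{Gz}^2-c_x\norm{z}^2)=|\ip{x}{Gz}|^2-c_x|\ip{y}{z}|^2\qquad(z\in\KK).
\end{equation}
In particular, for any rays $x$ and $x'$,
\begin{equation}\label{squeeze}
z\perp fx\ \text{ and }\ Gz\perp x'\quad\Rightarrow\quad c_x\norm{z}^2\leq\norm{Gz}^2\leq c_{x'}\norm{z}^2 .
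\end{equation}
Since $\dim\KK\geq3$, some $z\neq0$ meets both linear conditions. So $c_x\leq c_{x'}$ for all $x,x'$, and $c_x$ is constant. Rescale $G$ to make this constant $1$.

Given any $z$, we can choose $x$ and $x'$ meeting the conditions of (\ref{squeeze}), because $f$ is onto. Thus $G$ is an isometry. Putting $z=y$ in (\ref{forms}) gives $|\ip{x}{Gy}|=1$, so $Gy$ spans the ray $x$. Hence $G$ is onto, and $f=\PP(G^{-1})$.
\end{proof}

Since $f$ determines $g$, and open cuts are dual to closed ones, we have proved:

\begin{theorem}\label{thresh}
Let $\dim\KK\geq3$. If $(f,g)$ respects a cut at some $a\in(0,1)$ and $f$ is not constant, then $(f,g)$ is physical.
\end{theorem}

\section{The Qubit}

Now let $\dim\KK=2$, with $\HH$ arbitrary. We identify $\PP(\KK)$ with the Bloch sphere $\Sph^2\subseteq\Real^3$. Then $e(y,z)=(1+y\cdot z)/2$, and the semiunitaries induce exactly the isometries of $\Sph^2$. Each line $\ell$ in $\PP(\HH)$ is also a Bloch sphere, on which every function $e(\cdot,T)$ is the restriction of an affine function on $\Real^3$.

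\subsection{Small Caps}

Suppose that $(f,g)$ respects $[a,1]$, where $0<a<1$ and $a\neq1/2$. Let $D_z$ be $N(z)$ if $a>1/2$, and the complement of $N(z^\perp)$ if $a<1/2$. This is a cap about $z$, closed or open, of a fixed spherical radius $\rho<\pi/2$. We write $D_z^\circ$ and $\overline{D}_z$ for its interior and closure. By (\ref{pull}), the preimage of $D_z$ in a line has the form $\{\beta\geq0\}$ or $\{\beta>0\}$, with $\beta$ affine.

\begin{proposition}\label{caps}
On each line $\ell$, the map $f$ is constant or injective.
\end{proposition}
\begin{proof}
Restrict $f$ to $\ell$, and suppose that it is not constant. It is continuous by Proposition~\ref{cont}, so its fibres $\Phi_y$ and their convex hulls in $\Real^3$ are compact.

\emph{Step 1. A chord with endpoints $p_1,p_2\notin\Phi_y$ misses the hull of $\Phi_y$.}
Some closed hemisphere with $y$ on its boundary contains $fp_1$ and $fp_2$. Since $\rho<\pi/2$, the closed cap tangent at $y$ on the other side meets this hemisphere only in $y$. Moving its centre slightly towards $y$ gives a cap $D_z$ containing $y$, but neither $fp_1$ nor $fp_2$. The corresponding affine inequality separates the hull from the chord. The same argument shows that distinct fibres have disjoint hulls.

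\emph{Step 2. A fibre with more than one point has non-empty interior in $\ell$.}
For $m$ in the open unit ball, let $\iota_m$ be the homeomorphism of $\ell$ which exchanges the ends of each chord through $m$. If $m$ is the midpoint of two points of $\Phi_y$, then by Step~1, $\iota_m$ maps the non-empty open set $\ell\setminus\Phi_y$ into $\Phi_y$. In particular, there are only countably many such fibres.

\emph{Step 3. $f(\ell)=\Sph^2$.}
Take a chord whose endpoints have different images. The hulls of the fibres meet it in countably many disjoint closed sets, at least two of them non-empty. By Sierpi\'nski's theorem, some interior point $m$ of the chord lies in no hull. Then $fp\neq f(\iota_mp)$ for all $p$. If we parametrize $\ell$ by directions from $m$, then $\iota_m$ becomes the antipodal map. By the Borsuk--Ulam theorem, $f$ cannot omit a point of $\Sph^2$.

\emph{Step 4. No fibre has non-empty interior.}
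Suppose that $\Phi_y$ does. Choose $z,z'$ at distance $\rho$ from $y$ in opposite directions, so that $\overline{D}_z\cap\overline{D}_{z'}=\{y\}$. Take $z_k\rarr z$ with $y\in D^\circ_{z_k}$. The affine functions defining $f^{-1}(D_{z_k})$ are non-zero by Step~3. After normalizing them and passing to a subsequence, they converge to an affine function $\beta\neq0$.

We have $\beta\geq0$ on $\Phi_y\cup f^{-1}(D_z^\circ)$, and $\beta\leq0$ outside $f^{-1}(\overline{D}_z)$. Both regions have non-empty interior, so $\beta$ takes both signs on $\ell$. Hence $\Delta=\{\beta\geq0\}$ is a closed round disc, equal to the closure of $\{\beta>0\}$, and
\[ \Phi_y\cup f^{-1}(D_z^\circ)\;\subseteq\;\Delta\;\subseteq\;f^{-1}(\overline{D}_z). \]
Construct $\Delta'$ from $z'$ in the same way. Then $\Delta\cap\Delta'=\Phi_y$, and by Step~3 neither disc contains the other. Since their interiors overlap, either $\Delta\cup\Delta'=\ell$, or their boundaries cross at two points.

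In either case, some circle contained in $\Delta\cup\Delta'$ passes through points $p_1\in\Delta\setminus\Delta'$ and $p_2\in\Delta'\setminus\Delta$. This is clear in the first case. In the second, send the crossing points to $0$ and $\infty$ by a M\"obius map. The discs become half-planes $l_1\geq0$ and $l_2\geq0$, for independent real linear forms $l_1,l_2$, and we take $l_1+l_2=0$. By connectedness, both arcs of the circle from $p_1$ to $p_2$ meet $\Delta\cap\Delta'$. The chord joining two such meeting points crosses the chord $p_1p_2$, contradicting Step~1.

Steps~2 and~4 together show that $f$ is injective on $\ell$.
\end{proof}

\begin{theorem}\label{qubit}
Let $\dim\KK=2$, and let $f$ be non-constant. Then $(f,g)$ is physical if it respects either
\begin{enumerate}
\item a cut at some $a\notin\{0,1/2,1\}$, or
\item a cut at $1/2$ together with a cut at $0$ or $1$.
\end{enumerate}
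\end{theorem}
\begin{proof}
In the first case we may take the cut to be closed, by duality. By Proposition~\ref{caps}, a fibre of $f$ contains the line through any two of its points. Lemma~\ref{fib} shows that $\dim\HH=2$ and that $f$ is a homeomorphism. So $g$ sends rays to rays, and (\ref{pull}) shows that $f^{-1}(\overline{D}_z)$ is a closed cap of radius $\rho$. Call its centre $k(z)$. The map $k$ is injective, and it is continuous because $f^{-1}$ is uniformly continuous. Hence $k$ is onto.

Two points lie in a common closed cap of radius $\rho$ exactly when their distance is at most $2\rho$. So $f$ preserves this relation in both directions. Being a homeomorphism, it also preserves the boundary of the relation, which is distance exactly $2\rho<\pi$. By Geh\'er's theorem $f$ is an isometry, and Lemma~\ref{mono} determines $g$.

In the second case we may take the additional cut to be at $1$, by duality. Then $f^{-1}(\PP(S))=\PP(gS)$ for all $S$, so $f$ determines $g$. The cut at $1/2$ makes $f$ continuous. By Lemma~\ref{fib}, $\dim\HH=2$ and $f$ is a homeomorphism, with $g=f^{-1}$ on rays. So $f$ preserves in both directions one of the relations $e\geq1/2$ or $e>1/2$, and hence its boundary, which is distance $\pi/2$. Geh\'er's theorem applies again.
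\end{proof}

\subsection{Two Exceptions}\label{exc}

\paragraph{Hemispheres}
For $M\in\mathsf{GL}(3,\Real)$, put $fx=Mx/\norm{Mx}$ and $gz=M^{\mathsf T}z/\norm{M^{\mathsf T}z}$ on $\Sph^2$, with $g$ fixing $0$ and $\Complex^2$. The numbers $fx\cdot z$ and $x\cdot gz$ have the same sign, so these bijections respect both cuts at $1/2$. They are not physical unless $M$ is a multiple of an orthogonal matrix.

\paragraph{Antipodes}
Let $f$ and $g$ both exchange one pair of antipodal points and fix everything else. These bijections respect the cuts at $0$ and $1$, and satisfy $f(P_{gS}x)=P_Sfx$ whenever $x\not\perp gS$. They are not physical, since $f$ is discontinuous.

\section{Which Readouts Work?}

\subsection{Interval Readouts}

Let $\Cut(v)$ be the set of those $a\in[0,1]$ such that some cut at $a$ is a union of fibres of $v$. A morphism $R_v(\HH)\rarr R_v(\KK)$ respects all such cuts. We call $v$ an \emph{interval readout} if its fibres are intervals, possibly single points. In that case any two fibres are separated by one of these cuts, so a pair which respects them all is a morphism.

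We first dispose of constant maps.

\begin{lemma}\label{const}
Let $v$ be non-constant. If a morphism $(f,g):R_v(\HH)\rarr R_v(\KK)$ has $f$ constant, then $g$ takes only the values $0$ and $\HH$, and $v$ takes only two values.
\end{lemma}
\begin{proof}
Each function $v(e(\cdot,gS))$ is constant, so $gS$ is not proper. Hence $v(e(fx,S))$ is always $v(0)$ or $v(1)$, while $e(fx,S)$ ranges over $[0,1]$.
\end{proof}

The following extends the three-valued theorem of \cite{btm} by dropping injectivity of $f$.

\begin{proposition}\label{three}
If $\dim\KK\geq3$ and $(f,g)$ respects the cuts at $0$ and $1$, then $(f,g)$ is physical.
\end{proposition}
\begin{proof}
We have $x\subseteq gS$ if and only if $fx\subseteq S$, and $x\perp gS$ if and only if $fx\perp S$. So $g$ preserves intersections and orthocomplements, and hence orthogonal sums. Fix $x$, and put $y=fx$ and $\mu(S)=e(x,gS)$. Then $\mu$ is additive on orthogonal sums, and $\mu(y)=1$.

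Given a ray $z$, apply Gleason's theorem in a three-dimensional subspace containing $y$ and $z$. The density operator must be $P_y$, so $\mu(z)=e(y,z)$. Any $S$ is either orthogonal to $y$, or the orthogonal sum of the ray $P_Sy$ and a subspace orthogonal to $y$. Hence $\mu(S)=e(y,S)$ for all $S$. Thus $(f,g)$ preserves all probabilities. By Lemma~\ref{const}, $f$ is not constant, and Theorem~\ref{thresh} applies.
\end{proof}

We can now assemble the classification.

\begin{theorem}\label{class}
Let $v:[0,1]\rarr V$ be an interval readout, and let $\mathbf{C}$ be either $\mChu_V$ or $\sChu_V$.
\begin{enumerate}
\item $R_v:\PSymm_3\rarr\mathbf{C}$ is full and faithful if and only if $\Cut(v)$ is none of $\emptyset$, $\{0\}$, $\{1\}$.
\item $R_v:\PSymm_2\rarr\mathbf{C}$ is full and faithful if and only if $\Cut(v)\not\subseteq\{0,1\}$ and $\Cut(v)\neq\{1/2\}$.
\end{enumerate}
If $v$ takes at least three values, the same statements hold for $\mathbf{C}=\Chu_V$.
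\end{theorem}
\begin{proof}
Under the stated conditions, $v$ is not constant, and no morphism of $\mathbf{C}$ between these objects has $f$ constant, by injectivity or by Lemma~\ref{const}. Fullness then follows from Theorem~\ref{thresh}, Proposition~\ref{three} and Theorem~\ref{qubit}.

If $\Cut(v)\subseteq\{1\}$, every invertible operator $A$ on $\Complex^3$ gives an automorphism $(\PP A,A^{-1})$, which need not preserve orthogonality. The case $\Cut(v)=\{0\}$ is dual. These are the possibilistic failures found in \cite{btm}. The remaining cases of (2) are covered by Section~\ref{exc}.
\end{proof}

\begin{corollary}\label{two}
Let $v$ be the characteristic function of $[a,1]$, where $0<a<1$. Then $R_v$ represents $\PSymm_3$ fully and faithfully in two-valued Chu spaces, with morphisms injective on states. It so represents $\PSymm_2$ if and only if $a\neq1/2$.
\end{corollary}

By Lemmas~\ref{sep} and~\ref{mono}, distinct states and distinct questions remain distinguishable in these spaces. They are therefore biextensional, as \cite[Question~4.2]{btm} requires, and the answer to that question is yes. Some restriction on morphisms is unavoidable here: every constant $f$ extends to a morphism, by taking each $gS$ to be $0$ or $\HH$ as appropriate.

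\subsection{A Wild Readout}

One might hope that every readout which is not constant on $(0,1)$ works in dimension three. This is false.

\begin{proposition}\label{wild}
Any function $\mathbb{Q}\cap[0,1]\rarr\{0,1\}$ extends to a readout $v:[0,1]\rarr\{0,1\}$ for which $R_v(\Complex^3)$ has a non-physical automorphism.
\end{proposition}
\begin{proof}
We use a back-and-forth recursion of length $2^{\aleph_0}$. It builds partial injections $f$ on rays and $\gamma$ on subspaces, and a partial function $v$, such that $v(e(x,S))$ and $v(e(fx,\gamma S))$ are defined and equal whenever $fx$ and $\gamma S$ are defined. Initially $v$ is the given function, $\gamma$ fixes $0$ and $\Complex^3$, and $f$ sends two orthogonal rays to two distinct non-orthogonal rays. At stage $\xi$, the data have size at most $|\xi|+\aleph_0$.

To add $x$ to the domain of $f$, first extend $v$ arbitrarily to the numbers $e(x,S)$ with $\gamma S$ defined. Let $k\subseteq\Real$ be the field generated by the domain of $v$ and the real and imaginary parts of the entries of all projections used so far. Since $|k|<2^{\aleph_0}$, there are reals $t_1,\ldots,t_4$ algebraically independent over $k$. Let $fx$ be spanned by $(1,t_1+it_2,t_3+it_4)$. For proper $T$ in the range of $\gamma$, the numbers $e(fx,T)$ are given by distinct non-constant rational functions of the $t_j$ over $k$. So they are distinct and outside $k$, and $v$ can be defined on them as required.

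To add a proper $S$ to the domain of $\gamma$, first extend $v$ to the numbers $e(x,S)$ with $fx$ defined, and then take $\gamma S$ to be a ray chosen in the same way. The numbers $e(fx,\gamma S)$ are again distinct and new. Additions to the ranges are symmetric. After all rays and subspaces have been treated, extend $v$ arbitrarily. Then $(f,\gamma^{-1})$ is an automorphism which does not preserve orthogonality.
\end{proof}

\section{Coalgebras Without Probabilities}

\subsection{Dynamics Recovers Certainty}

A coalgebra records which answers are possible, whatever the readout. The update rule then tells us which are certain.

\begin{proposition}\label{dyn}
For any readout $v$, every morphism $(f,g):C_v(\HH)\rarr C_v(\KK)$ respects the cuts at $0$ and $1$, and $f$ is surjective.
\end{proposition}
\begin{proof}
By definition, $x\perp gS$ if and only if $fx\perp S$, and otherwise $f(P_{gS}x)=P_Sfx$. The first condition is the cut at $0$. It also shows that $fx\subseteq S$ if and only if $x\subseteq g^\perp(S)$. If $x\subseteq gS$, then $fx=P_Sfx\subseteq S$, so $gS\subseteq g^\perp(S)$. A ray of $g^\perp(S)$ orthogonal to $gS$ would have its image both in $S$ and orthogonal to $S$. Hence $gS=g^\perp(S)$, which gives the cut at $1$.

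A ray $z\not\perp fx$ equals $P_zfx=f(P_{gz}x)$. Any ray of $\KK$ is reached in two such steps, so $f$ is surjective.
\end{proof}

\begin{theorem}\label{coalg}
For every readout $v$, the functor $C_v:\PSymm_3\rarr\int\IndF_V$ is full and faithful. For an interval readout, the same holds on $\PSymm_2$ if and only if $v$ is not constant on $(0,1)$.
\end{theorem}
\begin{proof}
When $\dim\KK\geq3$, combine Propositions~\ref{dyn} and~\ref{three}. If an interval readout is not constant on $(0,1)$, every morphism also respects a cut at an interior point, so Theorem~\ref{qubit} covers $\dim\KK=2$. If $v$ is constant on $(0,1)$, the exchange of antipodes in Section~\ref{exc} is a non-physical automorphism of $C_v(\Complex^2)$.
\end{proof}

Taking $v$ to be the identity, and restricting to surjective $g$, we recover the theorem of \cite{coalg}. Taking $v$ to be the threshold at $2/3$, both the coalgebraic representation and its truncation to $\sChu_V$ are full with two values, qubits included.

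\subsection{Recovering the Phases}

Let $\widehat C_v(\HH)$ be defined like $C_v(\HH)$, but with the unit vectors as states, and $P_S\psi/\norm{P_S\psi}$ as the successor of $\psi$. Sending $U$ to $(U,U^{-1})$ makes $\widehat C_v$ a faithful functor on $\Symm_2$.

Let $(\hat f,g):\widehat C_v(\HH)\rarr\widehat C_v(\KK)$ be a morphism. Since $\hat f\psi\perp S$ exactly when $\psi\perp gS$, the ray of $\hat f\psi$ depends only on the ray of $\psi$. So there is an induced morphism $(f,g):C_v(\HH)\rarr C_v(\KK)$.

Unit vectors $\psi,\chi$ are \emph{in phase}, in Pancharatnam's sense, if $\ip{\psi}{\chi}>0$. This says exactly that $\chi$ is the successor of $\psi$ under the question $\Complex\chi$. Two linearly independent unit vectors are both in phase with some third one. Hence any two unit vectors are joined by a finite chain of in-phase pairs.

\begin{proposition}\label{phase}
If $(f,g)$ is physical, then $\hat f$ is the restriction of a semiunitary.
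\end{proposition}
\begin{proof}
Composing with a semiunitary, we may assume that $f$ and $g$ are identities. Then $\hat f\psi=\lambda(\psi)\psi$ for phases $\lambda(\psi)$. If $\psi$ and $\chi$ are in phase, the successor of $\lambda(\psi)\psi$ under $\Complex\chi$ is $\lambda(\psi)\chi$, and so $\lambda(\chi)=\lambda(\psi)$. Thus $\lambda$ is constant.
\end{proof}

The phases also eliminate the exceptional automorphisms of the qubit.

\begin{proposition}\label{qphase}
If $\dim\KK=2$ and $g$ is surjective, then $(f,g)$ is physical.
\end{proposition}
\begin{proof}
By Proposition~\ref{dyn}, $f$ is onto, $g(0)=0$, $g(\KK)=\HH$, and the fibres of $f$ are the sets $\PP(gz)$. So every proper subspace of $\HH$ gives a fibre. Since fibres are disjoint, $\dim\HH=2$ and $f$ is a bijection, with $g=f^{-1}$ on rays. Consequently $\hat f$ preserves orthogonality and the in-phase relation.

For $\omega\in\UG$, write $\hat f(\omega\psi)=\theta_\psi(\omega)\hat f\psi$. If $\psi,\chi$ are in phase, so are $\omega\psi,\omega\chi$, and hence $\theta_\psi=\theta_\chi$. So $\theta=\theta_\psi$ is independent of $\psi$, and is therefore an endomorphism of the group $\UG$. Writing $\sgn w=w/|w|$, we obtain
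\begin{equation}\label{sgn}
\sgn\ip{\hat f\psi}{\hat f\chi}=\theta(\sgn\ip{\psi}{\chi})\qquad(\psi\not\perp\chi).
\end{equation}

Take coordinates in an orthonormal basis of $\HH$, and in its image under $\hat f$. For $\zeta\neq0$, let $\psi_\zeta$ be the normalization of $(1,\zeta)$. Applying (\ref{sgn}) with the two basis vectors gives $\hat f\psi_\zeta=\psi_{\zeta'}$, where $\sgn\zeta'=\theta(\sgn\zeta)$. Since $f$ is onto, so is $\theta$. If $w=\bar\zeta\eta$ is not real, and $w'=\overline{\zeta'}\eta'$, then
\begin{equation}\label{ww}
\sgn w'=\theta(\sgn w),\qquad\sgn(1+w')=\theta(\sgn(1+w)),
\end{equation}
the second equation being (\ref{sgn}) for $\psi_\zeta,\psi_\eta$.

Let $w$ run over the positive multiples of $i$. Then $\sgn(1+w)$ runs over the arc $J=\{e^{it}\mid 0<t<\pi/2\}$, and so
\[ \theta(J)\subseteq\{\sgn(1+s\,\theta(i))\mid s>0,\ 1+s\,\theta(i)\neq0\}. \]
Now $\theta(i)^4=1$. If $\theta(i)=\pm1$, then $\theta(J)\subseteq\{\pm1\}$. This is impossible, since $J$ generates $\UG$ and $\theta$ is onto. Composing with complex conjugation if necessary, we may assume that $\theta(i)=i$, so that $\theta(J)\subseteq J$.

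We can thus write $\theta(e^{it})=e^{i\tau(t)}$, with $\tau:(0,\pi/2]\rarr(0,\pi/2]$. This function fixes $\pi/2$, and $\tau(s+t)=\tau(s)+\tau(t)$ whenever $s+t\leq\pi/2$. It is therefore increasing, and fixes the rational multiples of $\pi/2$ in its domain. So $\tau$ and $\theta$ are identities.

A non-real $w$ is determined by $\sgn w$ and $\sgn(1+w)$, so (\ref{ww}) gives $w'=w$. Write $\zeta'=c(\zeta)\zeta$, with $c(\zeta)>0$. Then $c(\zeta)c(\eta)=1$ whenever $\bar\zeta\eta$ is not real. Applying this to the three pairs from $\zeta$, $i\zeta$, $(1+i)\zeta$ gives $c(\zeta)=1$. So $f$ is the identity in these coordinates, and hence so is $g$.
\end{proof}

Combining these two propositions with Propositions~\ref{dyn} and~\ref{three}, we obtain our final representation theorem.

\begin{theorem}\label{final}
For every readout $v:[0,1]\rarr V$, including the constant one, the functors
\[ \widehat C_v:\Symm_3\rarr\textstyle\int\IndF_V\qquad\text{and}\qquad\widehat C_v:\Symm_2\rarr\textstyle\int\sind_V \]
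are full and faithful.
\end{theorem}

\section{Discussion}

These results make precise one of the contrasts drawn in \cite{coalg}, where coalgebras are valued for describing what happens after a measurement. A Chu space needs one bit of each probability, and Theorem~\ref{class} and Proposition~\ref{wild} show that the choice of bit matters. Once the update rule is present, the symmetries can be recovered with no numerical labels at all.

Theorem~\ref{thresh} belongs to the family of refinements of Wigner's theorem. Uhlhorn \cite{Uhl} showed that, in dimension at least three, a bijection of rays which preserves orthogonality in both directions is a symmetry. Geh\'er \cite{Geh} and Geh\'er and Mori \cite{GM} replaced orthogonality by any fixed transition probability in $(0,1)$. In those theorems a single bijection acts on both arguments. A Chu morphism consists of two separate maps, neither assumed bijective, and one of them may change dimensions. On the other hand, it constrains questions of every dimension, so our theorem does not subsume theirs. We used Geh\'er's result only in the last step for qubits. The use of Gleason's theorem to pass from orthogonality to probabilities, in Proposition~\ref{three}, is a standard device.

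Marsden \cite{Mar} accommodates symmetries in a different way, by weakening the notion of coalgebra morphism; we have kept Abramsky's indexed morphisms. Transition systems of projective tests without probabilities are familiar from the dynamic quantum logic of Baltag and Smets \cite{BS}. The connection between Pancharatnam's phase and Wigner's theorem was developed by Samuel \cite{Sam}, for maps already known to be isometries of the ray space.

For Chu spaces, the sufficient conditions in Theorem~\ref{class} apply to arbitrary readouts, but we have proved necessity only for interval readouts. We do not know how to classify, for example, all Borel readouts. The construction in Proposition~\ref{wild} uses a well-ordering of the continuum, and leaves that question open.

\end{document}
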